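# The exact complexity of equilibrium existence in Boolean observation games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Ditmarsch and Simon proved that the existence of a maximal (ex-post) equilibrium in a Boolean observation game is NEXPTIME-complete, using three players. We prove NEXPTIME-completeness for all four of their equilibrium notions, with two players and guarded goals. We also classify knowing-whether games for every number of players. In these games, pessimist and optimist equilibria always exist with two players, and deciding their existence is NEXPTIME-complete with three. For realist equilibria the problem is NEXPTIME-complete already for two-player zero-sum games. We also prove a new existence theorem and settle the open verification problems of their paper.

## 1. Previous results and what is new

Van Ditmarsch and Simon [DS] define four equilibrium notions: maximal (max), realist (real), pessimist (pess) and optimist (opt). Write NEXP for NEXPTIME. They prove the following.

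* Existence of a maximal equilibrium is NEXP-complete, by a three-player reduction (§6.2). This is the main theorem improved here.
* For pess and opt, existence is in NEXP and verification is in PSPACE. Lower bounds are left open. Verification for max is PSPACE-complete (§§6.1–6.2).
* For knowing-whether (Kw) games, existence of a maximal equilibrium is $\Sigma_2^p$-complete. This follows from a player-preserving correspondence with Boolean games and from [BLLZ] (§6.3). No bounds specific to Kw games are given for the other notions.
* Every two-player Kw game has a pessimist equilibrium, and some eight-player Kw game has none. The cases of three to seven players are left open (§§4, 5.1).

They also give syntactic sufficient conditions for existence. They give no game without an optimist equilibrium and no complexity result for realists.

I know of no later improvement of these results, although I could not search the literature. Related results for other models include NP-hardness of pure equilibrium existence in explicit Bayesian games [CS] and NEXP-hardness of questions about mixed equilibria of Boolean games [IO]. Neither is used below.

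**Theorem 1 (main theorem).** For each fixed $n\ge2$, deciding whether an $n$-player game has an equilibrium has the following complexity.

| Goals | max | real | pess | opt |
|---|---|---|---|---|
| arbitrary, or guarded | NEXP-complete | NEXP-complete | NEXP-complete | NEXP-complete |
| Kw, $n=2$ | $\Sigma_2^p$-complete† | NEXP-complete | always exists† | always exists |
| Kw, $n\ge3$ | $\Sigma_2^p$-complete† | NEXP-complete | NEXP-complete | NEXP-complete |

Moreover:

1. For two-player guarded games, it is NEXP-hard to distinguish games with a profile in which both players always win from games with no pessimist equilibrium.
2. Realist hardness holds for two-player zero-sum Kw games.

The entries marked † are known and are not reproved. The max entry was known for arbitrary goals and $n\ge3$. The rest is new. One-player games are trivial, so the numbers of players in the hardness results are optimal.

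In particular, unless $\mathrm{NEXP}=\Sigma_2^p$, the polynomial-time correspondence of [DS] between Kw games and Boolean games extends to none of the other three notions.

**Theorem 2 (existence).**

1. For every $n\ge3$, there is an $n$-player Kw game with one variable per player and no pessimist equilibrium. The same holds for optimist equilibria.
2. An $n$-player Kw game has a pessimist equilibrium if each player has at most $k$ and at least $n^n\log_2(4n^2k)$ variables.

**Theorem 3 (verification).** Checking whether a given profile is an equilibrium is PSPACE-complete for all four notions. In Kw games it is $\Pi_2^p$-complete for pess and opt. All these lower bounds hold with two players.

## 2. Preliminaries

### The model

Player $i$ observes a nonempty set $P_i$ of $k_i$ propositional variables. These sets partition $P$.

* A *type* $t_i$ is a valuation of $P_i$.
* An *action* $s_i$ specifies, for each $j\ne i$, a subset of $P_i$ to reveal to $j$.
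* A *strategy* $\sigma_i$ maps types to actions.

In [DS], actions are called strategies, and strategies are called uniform strategies.

The goal $\gamma_i$ is built from variables, Boolean connectives and operators $K_j$. It is evaluated at a valuation $v$ and an action profile $s$. We have $v,s\models K_j\alpha$ iff $w,s\models\alpha$ for every $w$ that agrees with $v$ on $P_j$ and on the variables revealed to $j$. A player *wins* if her goal is true. Her goal is *guarded* if it has the form $K_i\alpha$.

For $p\in P_i$ and $j\neq i$, the formula $\mathit{Kw}_jp=K_jp\vee K_j\neg p$ holds exactly when $i$ reveals $p$ to $j$. These formulas are therefore $(n-1)k_i$ *action bits*, which player $i$ sets freely. In a *Kw game*, every goal is a Boolean formula in the action bits.

Given the other players' strategies, the *payoff vector* of action $s_i$ for type $t_i$ has one coordinate for each $t_{-i}$. The coordinate is 1 if
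$$(t_i,t_{-i}),\,(s_i,\sigma_{-i}(t_{-i}))\models\gamma_i,$$
and 0 otherwise. A change of action is profitable if it increases

* some coordinate, for max;
* the sum, for real;
* the minimum, for pess;
* the maximum, for opt.

A profile is an equilibrium if no type has a profitable change. For 0/1 vectors, raising the minimum or the maximum raises the sum, and raising the sum raises some coordinate. Hence
$$\mathrm{NE}_{\max}\subseteq \mathrm{NE}_{\rm real}\subseteq \mathrm{NE}_{\rm pess}\cap \mathrm{NE}_{\rm opt}.\tag{1}$$

Call an action *sure* if its vector is all ones, and *viable* if its vector contains a one. We use the following restatement throughout.

> A profile is a pessimist equilibrium iff every type that has a sure action plays one. It is an optimist equilibrium iff every type that has a viable action plays one.

### Supports in Kw games

The *support* $A_i$ is the range of $\sigma_i$. The possible supports are exactly the nonempty sets of at most $2^{k_i}$ actions. In a Kw game, an action is sure iff it wins against all of $\prod_{j\ne i}A_j$. It is viable iff it wins against some element of this product.

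A Kw game has an underlying finite win–lose game on actions. As in [DS, §4.3], a strategy induces a mixed strategy $\mu_i$ in that game: $\mu_i(s_i)$ is the fraction of types playing $s_i$. The sum of a payoff vector is proportional to the winning probability against $\mu_{-i}$. Thus:

> A Kw game has a realist equilibrium iff its underlying game has a mixed Nash equilibrium in which all probabilities of each player $i$ are multiples of $2^{-k_i}$.

### Upper bound and additional players

All the existence problems are in NEXP, even when $n$ is part of the input. Guess the strategies as tables and compute the payoff vector of every action for every type. This takes exponentially many goal evaluations. Each can be done in exponential time by evaluating all subformulas at all valuations.

Now add to a game a player with one fresh variable and a tautological goal. By induction on formulas, the old goals depend neither on the new variable nor on the new action bits. Each coordinate of each old payoff vector is simply duplicated. Equilibria therefore project to the old game and lift to the new one, for all four notions. The new goal can be written in guarded or Kw form. So it suffices to prove each negative result for the smallest stated $n$.

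### The problem we reduce from

We use the NEXP-completeness of the dependency quantified Boolean formula game ([PR, HD]; also stated in [DS, §6.2]):

> Given a Boolean formula $\varphi(x,y,a,b)$, with $x,y\in\{0,1\}^m$ and $a,b\in\{0,1\}^\ell$, are there functions $f,g$ such that $\varphi(x,y,f(x),g(y))$ holds for all $x,y$?

Call such a pair $(f,g)$ a *solution*. By adding unused variables, we assume $\ell\ge1$ and $m\ge\ell+3$.

We also assume that **a solvable instance has a solution of the form $(f,f)$**. To arrange this, prefix one bit to each of $x,y$ and use
$$\varphi'(ix,jy,a,b)=\big((i=0\wedge j=1)\to\varphi(x,y,a,b)\big).$$
A solution $(f',g')$ of $\varphi'$ gives the solution $x\mapsto f'(0x)$, $y\mapsto g'(1y)$ of $\varphi$. A solution $(f,g)$ of $\varphi$ gives a solution $(h,h)$ of $\varphi'$, where $h(0x)=f(x)$ and $h(1y)=g(y)$.

We describe actions as tuples of fields stored in action bits. Surplus bits are ignored. Fields with three or six values are decoded from two or three bits by a fixed surjection. Equality of strings, comparison with a constant, and the relation $w\equiv u+1\pmod{2^r}$ all have polynomial-size Boolean formulas. All goals in the reductions can therefore be written down in polynomial time.

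## 3. Two players with guarded goals

We first build two abstract games, with bit strings as types and moves, and with Boolean formulas $\psi_1,\psi_2$ as winning conditions. Sure and viable moves are defined as above. As in [DS], matching pennies destabilizes incorrect tables. We then implement both games with guarded goals.

In both games, a type of player 2 is a string $q$. A type of player 1 is a pair $(\rho,q)$ with $\rho\in\{0,1\}$. For $x\in\{0,1\}^m$, write $[x]$ for the type $(0,x0\cdots0)$. Player 1's move is $(c,\pi)\in\{0,1\}^\ell\times\{0,1\}$. Her strategy defines a function $f$, where $f(x)$ is the field $c$ played by $[x]$.

### The game $\Gamma_{\rm pess}$

Here $q=(x,y)$, and player 2's move is $(a,b,\pi')$, with $\pi'$ a bit. Player 2 of type $q$ wins unless one of the following holds:

* player 1 has type $[x]$ and $c\ne a$;
* player 1 has type $[y]$ and $c\ne b$;
* player 1 has type $(1,q)$ and $\pi\ne\pi'$.

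Player 1 wins unless the two types are $(1,q)$ and $q$ for the same $q=(x,y)$, the formula $\varphi(x,y,a,b)$ is false, and $\pi=\pi'$.

**Lemma 4.** In $\Gamma_{\rm pess}$, every type has a sure move against every opposing strategy. There is a profile in which all types play sure moves iff $\varphi$ is solvable.

*Proof.* Type $q=(x,y)$ can copy the relevant fields of $[x]$, $[y]$ and $(1,q)$. Type $(1,q)$ can choose $\pi$ different from the bit $\pi'$ of type $q$. Types with $\rho=0$ always win.

If all moves are sure, type $q=(x,y)$ plays $a=f(x)$ and $b=f(y)$, and matches the bit of $(1,q)$. Since $(1,q)$ also wins, $\varphi(x,y,f(x),f(y))$ holds.

Conversely, given a solution $(f,f)$, let $[x]$ play $c=f(x)$, let $(x,y)$ play $(f(x),f(y),0)$, and let all types of player 1 play $\pi=0$. Both players always win. ∎

### The game $\Gamma_{\rm opt}$

Here $q=(x,y,a,b)$, and player 2's move is a pair of bits $(o,\pi')$. Player 2 of type $q$ wins iff one of the following holds:

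* $o=1$ and $\varphi(q)$ is true;
* $o=1$, player 1 has type $[x]$, and $c\ne a$;
* $o=1$, player 1 has type $[y]$, and $c\ne b$;
* $o=0$, player 1 has type $(1,q)$, and $\pi=\pi'$.

Types of player 1 with $\rho=0$ always win. Type $(1,q)$ wins iff player 2 has type $q$ and either $o=1$ or $\pi\ne\pi'$.

**Lemma 5.** In $\Gamma_{\rm opt}$, every type has a viable move against every opposing strategy. There is a profile in which all types play viable moves iff $\varphi$ is solvable.

*Proof.* Type $q$ can play $o=0$ and match the bit of $(1,q)$. Type $(1,q)$ can mismatch the bit of $q$. The remaining types always win.

If type $q$ plays $o=0$, the moves of $q$ and $(1,q)$ cannot both be viable. So we need only consider profiles in which every $q$ plays $o=1$. In these, all moves of player 1 are viable. The move of $q=(x,y,a,b)$ is viable iff
$$\varphi(q)\ \vee\ f(x)\ne a\ \vee\ f(y)\ne b.$$
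This holds for all $q$ iff $(f,f)$ is a solution. ∎

### Implementation with guarded goals

Write $j=3-i$. Let $P_i$ be a disjoint union $D_i\cup E_i$. The *values* of $D_i$ encode the abstract type, and the *action bits* $\mathit{Kw}_jp$ for $p\in E_i$ encode the move. This turns $\psi_i$ into an epistemic formula.

Two obstacles remain. Player $i$ need not know whether $\psi_i$ holds. Also, the values of $E_i$ create several copies of each abstract type, and these might play different moves. To deal with both, put
$$Z_i=\bigwedge_{p\in E_i}\neg p,\qquad N_i=\bigwedge_{p\in E_i}\neg K_jp,\qquad R_i=\bigwedge_{p\in D_i}\mathit{Kw}_jp,\qquad F_i=\bigwedge_{p\in P_i}\mathit{Kw}_jp.$$
Call a type *proper* if it satisfies $Z_i$. Proper types correspond bijectively to abstract types. With $\theta_i=(R_j\to\psi_i)$, define
$$\beta_i=(\neg Z_i\wedge F_i)\vee\big(Z_i\wedge R_i\wedge(N_j\to\theta_i)\big)\quad\text{for }\Gamma_{\rm pess},$$
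$$\beta_i=(\neg Z_i\wedge F_i)\vee\big(Z_i\wedge R_i\wedge N_j\wedge\theta_i\big)\quad\text{for }\Gamma_{\rm opt}.$$
Let $G_{\rm pess}$ and $G_{\rm opt}$ be the observation games with goals $\gamma_i=K_i\beta_i$.

For a fixed action profile, $\beta_i$ depends only on variables that $i$ sees. Indeed, $Z_i$ concerns her own variables, $N_j$ depends only on variables revealed to her, and $\theta_i$ depends on $D_j$ only when all of $D_j$ is revealed. Hence $\gamma_i$ is equivalent to $\beta_i$.

**Lemma 6.** If $G_{\rm pess}$ has a pessimist equilibrium, or $G_{\rm opt}$ has an optimist equilibrium, then $\varphi$ is solvable. If $\varphi$ is solvable, then $G_{\rm pess}$ has a profile in which both players always win, and $G_{\rm opt}$ has an optimist equilibrium.

*Proof.* Let *good* mean sure in the pessimist case and viable in the optimist case.

Consider an equilibrium. An improper type wins iff it reveals everything, whatever the opponent does. So it reveals everything, including some true variable of its set $E_i$. Consequently, $N_j$ holds exactly when $j$'s type is proper, whatever action $i$ takes.

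The moves of $j$'s proper types form an abstract strategy. By Lemma 4 or 5, each proper type of $i$ has a good abstract move against it. Making that move and revealing $D_i$ is a good action, because $\psi_i$ implies $\theta_i$. The equilibrium action of this type is therefore good, and in particular satisfies $R_i$.

This applies to both players. So between proper types, $\beta_i$ has the same value as $\psi_i$. Against improper opponents, a proper type always wins in the pessimist case and always loses in the optimist case. These coordinates do not affect goodness. Thus all the abstract moves played are good, and $\varphi$ is solvable by Lemma 4 or 5.

Conversely, take an abstract profile of good moves. Let proper types reveal $D_i$ and make these moves, and let improper types reveal everything. Then every type plays a good action. ∎

A profile in which everyone always wins is a maximal equilibrium. Lemma 6 and (1) therefore prove the first row of Theorem 1 and its additional assertion 1.

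## 4. Pessimists in three-player Kw games

### A smallest counterexample

Give each of three players one variable. Each then has two action bits and a support of size at most two. Player 1 chooses $d\in\{0,1,2,3\}$, player 2 chooses $c\in\{0,1\}$, and player 3 chooses $h\in\{0,1,2,3\}$. Put $U_0=\{1,2,3\}$ and $U_d=\{0,d\}$ for $d\ne0$.

* Player 1 wins iff $h\in U_d$.
* Player 2 wins iff ($c=0$ and $h\ne0$) or ($c=1$ and $d\ne0$).
* Player 3 wins iff at least one of the others loses.

Suppose there is a pessimist equilibrium, and let $D,C,H$ be the sets of values played.

Every set of at most two values lies in some $U_d$. So player 1 has a sure action, and therefore wins throughout $D\times C\times H$. As $0\notin U_0$, we have $0\notin D$ or $0\notin H$. Hence player 2 also has a sure action and wins throughout. Player 3 therefore loses throughout.

If $0\in D$, then $C=\{0\}$, and $h=0$ is sure for player 3. If $0\notin D$, there is an $h\in\{1,2,3\}\setminus D$, and it is sure for player 3. Both cases contradict equilibrium. This proves the pessimist half of Theorem 2(1).

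### NEXP-hardness

An *entry* is a pair $(z,c)\in\{0,1\}^m\times\{0,1\}^\ell$. A *test* is a tuple $(\rho,x,y,a,b)$, with $\rho$ a bit. The entry *meets* the test if either

* $\rho=0$ and $z=x$; or
* $\rho=1$ and $\varphi(x,y,a,b)\vee(z=x\wedge c\ne a)\vee(z=y\wedge c\ne b)$.

**Lemma 7.** There is a set of at most $2^m$ entries that together meet all tests iff $\varphi$ is solvable.

*Proof.* A set of at most $2^m$ entries meets all tests with $\rho=0$ iff it is the graph of a function $f$. This graph meets $(1,x,y,a,b)$ iff $\varphi(x,y,a,b)$ holds, or $f(x)\ne a$, or $f(y)\ne b$. So it meets all tests iff $(f,f)$ is a solution. ∎

Define a Kw game with the following actions.

* Player 1 chooses $d\in\{0,1,2\}$ and a test. She has $m+\ell+2$ variables, which provide enough action bits.
* Player 2 chooses an entry and one of six *claims*: "$d=r$" or "$h=r$", for $r\in\{0,1,2\}$. He has exactly $m$ variables, which provide $2m\ge m+\ell+3$ action bits.
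* Player 3 chooses $h\in\{0,1,2\}$. She has one variable.

The goals are as follows.

* Player 1 wins iff $d\ne h$ and the entry does not meet the test.
* Player 2 wins iff his claim is true.
* Player 3 wins iff $d=h$ or the claim is false.

**Lemma 8.** This game has a pessimist equilibrium iff $\varphi$ is solvable.

*Proof.* Suppose $\varphi$ is solvable. Let player 3 play $h=0$, and let player 1 play $d=0$ with any test. Let player 2 always claim "$h=0$", and distribute the entries from Lemma 7 over his $2^m$ types. Players 2 and 3 always win. Player 1 has no sure action, because every test is met. This is an equilibrium.

Now suppose $\varphi$ is unsolvable and an equilibrium exists. Let $D,H\subseteq\{0,1,2\}$ be the sets of values of $d,h$ played.

By Lemma 7, some test is met by no entry in player 2's support. Also $|H|\le2$. Player 1 thus has a sure action: that test, together with some $d\notin H$. All her played actions are therefore sure, so $D\cap H=\varnothing$.

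One of $D,H$ must then be a singleton, which gives player 2 a sure action. So every claim he plays is true throughout $D\times H$. It follows that player 3 always loses.

If $D=\{d_0\}$, then $h=d_0$ is sure for player 3. Otherwise $|D|=2$ and $H=\{h_0\}$. The only claim true throughout $D\times H$ is then "$h=h_0$", so any $h\ne h_0$ is sure for player 3. Both cases contradict equilibrium. ∎

## 5. Optimists in three-player Kw games

### A smallest counterexample

Give each player one variable. Players 1 and 2 choose $u,w\in\mathbb Z_4$, respectively. Player 1 wins iff $u=w$, player 2 wins iff $w=u+1$, and player 3 always wins.

Players 1 and 2 always have viable actions. In an optimist equilibrium, their supports would therefore satisfy $U\subseteq W\subseteq U+1$. This forces $U=\mathbb Z_4$, whereas $|U|\le2$. This completes the proof of Theorem 2(1).

### NEXP-hardness

Give each player $m$ variables. Put $M=2^m$, and identify $m$-bit strings with $0,\dots,M-1$.

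Player 1 chooses $(u,a)$ and player 2 chooses $(w,b)$, where $0\le u,w<2M$ and $a,b\in\{0,1\}^\ell$. Each needs $m+1+\ell\le2m$ bits. Player 3 chooses a bit $r$.

* Player 1 wins iff $u=w$.
* Player 2 wins iff $w\equiv u+1$, where the modulus is $M$ if $r=0$ and $2M$ if $r=1$.
* Player 3 wins iff $r=1$ and $\varphi(u\bmod M,\,w\bmod M,\,a,b)$ is false.

**Lemma 9.** This game has an optimist equilibrium iff $\varphi$ is solvable.

*Proof.* Given a solution $(f,g)$, use the supports
$$\{(x,f(x)):0\le x<M\},\qquad\{(y,g(y)):0\le y<M\},\qquad\{0\}.$$
All played actions of players 1 and 2 are viable, and player 3 has no viable action. This is an equilibrium.

Conversely, take an equilibrium, and let $U,W$ be the sets of values of $u,w$ played. Players 1 and 2 always have viable actions, so all their played actions are viable. Thus $U\subseteq W$, and each $w\in W$ is congruent modulo $M$ to $u+1$ for some $u\in U$. The residues of $U$ are therefore closed under subtracting 1. Hence $U$ and $W$ contain representatives of all residues modulo $M$.

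If player 3 played only $r=1$, the same argument modulo $2M$ would give $|U|=2M$. This is impossible, since player 1 has $M$ types. So some type of player 3 plays $r=0$, which is not viable. By the equilibrium condition, $r=1$ is not viable either.

It follows that $\varphi(u\bmod M,w\bmod M,a,b)$ holds for all played $(u,a)$ and $(w,b)$. For each $x$, choose a played $(u,a)$ with $u\equiv x\pmod M$, and set $f(x)=a$. Define $g$ likewise. Then $(f,g)$ is a solution. ∎

## 6. Realists in two-player zero-sum Kw games

We construct a linear system that always has a real solution, and has an integer solution iff $\varphi$ is solvable. We then turn its solutions into the optimal strategies of a zero-sum game.

### The linear system

Put $J=2\ell+2$ and $r=2m+J$. View $U=\{0,1\}^r$ as the set of tuples $(\tau,x,y,a,b)$ with $\tau\in\{0,1,2,3\}$. Let $I$ consist of the tuples with $\tau\ne3$. Let $I_{xy}\subseteq I$ consist of those with the given $x,y$.

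Partition $U\setminus I$ into nonempty sets $B_1,\dots,B_J$ as follows. Read $(x,y,a,b)$ as an integer $\nu\ge0$, and put $(3,x,y,a,b)$ in $B_{\min(\nu+1,J)}$.

The unknown is a weight function $z:U\to\mathbb R_{\ge0}$ **of total weight $2^r$**. Write $z(X)$ for the weight of a set $X$, and use $*$ for a coordinate that is summed over. For all values of the parameters, impose:

* **(E1)** $z(B_j)=z(I\cup B_1\cup\dots\cup B_{j-1})$.
* **(E2)** $z(I_{xy})=z(I_{x'y'})$.
* **(E3)** $z(1,x,y,*,*)=z(2,x,y,*,*)$.
* **(E4)** $z(\{(0,x,y,a,b):\neg\varphi(x,y,a,b)\})=z(\varnothing)$.
* **(E5)** $z(0,x,y,a,*)=z(0,x,y',a,*)$ and $z(0,x,y,*,b)=z(0,x',y,*,b)$.

The equations (E5) are the familiar no-signalling constraints for two-prover games.

**Lemma 10.** The system always has a real solution. It has an integer solution iff $\varphi$ is solvable.

*Proof.* By (E1), $2^r=2^Jz(I)$, so $z(I)=2^{2m}$. By (E2), every $I_{xy}$ then has weight 1. Conversely, any weighting of $I$ that gives each $I_{xy}$ weight 1 extends to a weighting of total $2^r$ satisfying (E1) and (E2): put weight $2^{2m+j-1}$ on one element of each $B_j$.

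For a real solution, put weight $1/2$ on each of $(1,x,y,0,0)$ and $(2,x,y,0,0)$, for all $x,y$, and extend. Given a solution $(f,g)$ of $\varphi$, obtain an integer solution by putting weight 1 on each $(0,x,y,f(x),g(y))$ and extending.

In any integer solution, each $I_{xy}$ has exactly one element of nonzero weight. By (E3), this element has the form $(0,x,y,a_{xy},b_{xy})$. By (E4), it satisfies $\varphi$. By (E5), $a_{xy}$ depends only on $x$ and $b_{xy}$ only on $y$. This gives a solution of $\varphi$. ∎

### The game

Add to the system the trivial equations $z(\varnothing)=z(\varnothing)$ and $z(\{u\})=z(\{u\})$ for each $u\in U$.

Index each equation by a polynomial-length string $e$ that records its family and parameters. Unused strings denote $z(\varnothing)=z(\varnothing)$. Equation $e$ has the form $z(X_e)=z(Y_e)$. The relations $u\in X_e$ and $u\in Y_e$ have polynomial-size formulas in $(u,e)$, obtained by a case distinction over the families and over $j\le J$. Put
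$$T_e=\big(\{0\}\times(U\setminus X_e)\big)\cup\big(\{1\}\times Y_e\big).$$

Player 1 has exactly $r+1$ variables and chooses an action $s\in\{0,1\}\times U$. Player 2 has enough variables to choose an index $e$ and a bit $\delta$. The goals are
$$\gamma_1=(s\in T_e\ \leftrightarrow\ \delta=1),\qquad\gamma_2=\neg\gamma_1.$$

**Lemma 11.** This game has a realist equilibrium iff $\varphi$ is solvable.

*Proof.* Call a distribution $\mu$ on player 1's actions *balanced* if $\mu(T_e)=1/2$ for every $e$.

For the equation $z(\varnothing)=z(\varnothing)$, this condition says $\mu(\{0\}\times U)=1/2$. Given that, the condition for a general $e$ says
$$\mu(\{0\}\times X_e)=\mu(\{1\}\times Y_e).$$
The singleton equations then give $\mu(0,u)=\mu(1,u)$. Thus the balanced distributions are exactly those of the form
$$\mu(0,u)=\mu(1,u)=z(u)/2^{r+1},\tag{2}$$
where $z$ solves the system. By Lemma 10, a balanced distribution exists.

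In any mixed equilibrium, player 1 wins with probability at least $1/2$, since she could switch to a balanced distribution. So no action of player 2 wins with probability greater than $1/2$. This means that her equilibrium distribution is balanced.

Conversely, suppose she plays a balanced distribution, while player 2 fixes $e$ and chooses $\delta$ uniformly. Every action of either player then wins with probability $1/2$, so this is a mixed equilibrium. Player 2 can implement his distribution by splitting his types in half.

A realist equilibrium therefore exists iff some balanced distribution has all its probabilities in $2^{-(r+1)}\mathbb Z$. By (2), this holds iff the system has an integer solution. Lemma 10 finishes the proof. ∎

## 7. When equilibria must exist

Both proofs in this section use Nash's theorem [N]: every finite game has a mixed equilibrium.

### Two-player Kw games

Take a mixed equilibrium of the underlying game. With two players, player $i$ has $2^{k_i}$ actions and equally many types. So the support of her mixed strategy is the range of some strategy.

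Consider the resulting profile. If player $i$ has a sure action, her mixed equilibrium payoff is 1, so every action in her support is sure. If she has a viable action, that payoff is positive, so every action in her support is viable.

The profile is thus both a pessimist and an optimist equilibrium. Together with Section 2 and Lemmas 6, 8, 9 and 11, this completes the proof of Theorem 1. ∎

### Proof of Theorem 2(2)

We sample from a mixed equilibrium, an idea used for approximate solutions in [A, LMM]. Choosing the sample size by a pigeonhole argument gives an exact pessimist equilibrium.

Let $\mu$ be a mixed equilibrium of the underlying game, and let $\varepsilon_i$ be the probability that $i$ loses under $\mu$. Every action of $i$ loses against $\mu_{-i}$ with probability at least $\varepsilon_i$. Put
$$L=2nk,\qquad C=2nL=4n^2k,\qquad M_0=1,\qquad M_{j+1}=CM_j^{\,n}.$$

The $n+1$ open intervals $(L/M_{j+1},\,L/M_j)$, for $0\le j\le n$, are disjoint. So one of them contains no $\varepsilon_i$. Let $M=M_j$ for that interval. Then each $i$ satisfies
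$$\varepsilon_i\le\frac1{2nM^n}\qquad\text{or}\qquad\varepsilon_i\ge\frac LM.$$
Also, by the hypothesis,
$$M\le M_n=C^{1+n+\dots+n^{n-1}}\le C^{n^n}\le2^{k_i}.$$

Independently for all players, draw $M$ independent actions $s_i^1,\dots,s_i^M$ from $\mu_i$. The set $A_i$ of drawn actions is a possible support.

*Case $\varepsilon_i\le1/(2nM^n)$.* Each of the $M^n$ profiles $(s_1^{h_1},\dots,s_n^{h_n})$ has distribution $\mu$. Except with probability at most $1/(2n)$, player $i$ wins at all of them. In that event every action in $A_i$ is sure.

*Case $\varepsilon_i\ge L/M$.* The profiles $s_{-i}^1,\dots,s_{-i}^M$ are independent. A fixed action wins against all of them with probability at most $(1-\varepsilon_i)^M\le e^{-L}$. So the probability that $i$ has any sure action is at most
$$2^{(n-1)k}e^{-2nk}\le e^{-n}\le\frac1{2n}.$$

By a union bound, all players satisfy the pessimist equilibrium condition with probability at least $1/2$. ∎

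For fixed $n$, a Kw game without a pessimist equilibrium must therefore have a player with $O(\log|P|)$ variables, as the game of Lemma 8 does. Optimists behave differently: in Lemma 9, all players have the same number of variables.

## 8. Verification: proof of Theorem 3

As in [DS], a strategy is given by one Boolean formula for each action bit. We use two standard facts [S]: truth of quantified Boolean formulas is PSPACE-complete, and truth of formulas $\forall a\exists b\,\psi(a,b)$ is $\Pi_2^p$-complete.

### Arbitrary goals

Goals can be evaluated recursively in polynomial space. We can also enumerate types, actions and payoff coordinates in polynomial space, using binary counters for sums. This gives the upper bound for all four notions.

For hardness, let $\Phi=Q_1z_1\cdots Q_rz_r\,\psi(z)$. Take $P_1=\{x_1,\dots,x_r,p\}$ and $P_2=\{y_1,\dots,y_r\}$. For odd $j$, put $\xi^j=y$ and $i(j)=1$. For even $j$, put $\xi^j=x$ and $i(j)=2$. Let $C_j=\bigwedge_{h<j}(x_h\leftrightarrow y_h)$. Define $\alpha_r=\psi(\xi^r)$ and
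$$\alpha_{j-1}=\begin{cases}K_{i(j)}(C_j\to\alpha_j)&\text{if }Q_j=\forall,\\ \neg K_{i(j)}\neg(C_j\wedge\alpha_j)&\text{if }Q_j=\exists.\end{cases}$$

Suppose no $x$- or $y$-variable is revealed. Then $K_{i(j)}$ fixes $\xi^{j-1}$ and ranges over all values of $\xi^j$. The condition $C_j$ copies the first $j-1$ bits and leaves bit $j$ free. By downward induction, $\alpha_j$ is equivalent to
$$Q_{j+1}z_{j+1}\cdots Q_rz_r\ \psi(\xi^j_1,\dots,\xi^j_j,z_{j+1},\dots,z_r).$$
In particular, $\alpha_0$ has the truth value of $\Phi$ at every valuation.

Take $\gamma_2=\top$ and
$$\gamma_1=\mathit{Kw}_2p\wedge\bigwedge_h\neg\mathit{Kw}_2x_h\wedge\alpha_0.$$
In the profile where nothing is ever revealed, player 1 always loses. Her only action that could win is to reveal exactly $p$. Its payoff vector is all ones if $\Phi$ is true, and all zeros otherwise. So for each of the four notions, this profile is an equilibrium iff $\Phi$ is false.

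### Kw goals

Goals can now be evaluated in polynomial time. The equilibrium conditions for player $i$ are:

* **pess:** every action loses against some $t_{-i}$, or $i$ wins at every valuation;
* **opt:** every action loses against every $t_{-i}$, or every type of $i$ wins against some $t_{-i}$.

Both are $\Pi_2^p$ conditions, and so are their conjunctions over all players.

For hardness, take a formula $\forall a\exists b\,\psi(a,b)$. Player 1's action is $(a,\pi)$, with $\pi$ a bit. Player 2's action is $b$, and his goal is $\top$.

Consider the profile in which $\pi=0$ and every other variable is revealed exactly when it is true. The supports consist of all actions $(a,0)$ and all actions $b$.

For pess, let $\gamma_1=\pi\wedge\neg\psi(a,b)$. Player 1 always loses. So the profile is an equilibrium iff she has no sure action, that is, iff $\forall a\exists b\,\psi$.

For opt, let $\gamma_1=\pi\vee\psi(a,b)$. Player 1 has a viable action. So the profile is an equilibrium iff every $(a,0)$ is viable, that is, iff $\forall a\exists b\,\psi$. ∎
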